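\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\loose}{\mathrm{loose}}
\newcommand{\link}{\mathrm{link}}

\title{The Traveling Tournament Problem with Maximum Tour Length Two\\ Is NP-Hard, Even to Approximate Within $1+c/n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The traveling tournament problem TTP-$k$ asks for a double round-robin schedule of $n$ teams with minimum total travel, in which no team plays more than $k$ consecutive home games or away games. It is infeasible for $k=1$ and NP-hard for every fixed $k\ge3$. The complexity of TTP-2 has remained open. We prove that TTP-2 is strongly NP-hard. More precisely, there is a constant $c>0$ such that metric TTP-2 is NP-hard to approximate within $1+c/n$, even when all distances are integers between $0$ and $6$. Hence, unless $\mathrm P=\mathrm{NP}$, the known $(1+O(1/n))$-approximation algorithms are optimal up to the constant in the error term, and TTP-2 has no FPTAS.
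\end{abstract}

\section{Introduction}

An instance of TTP-$k$ \cite{ENT} consists of an even number $n$ of teams and symmetric nonnegative distances $d$ between their venues, satisfying $d(u,u)=0$ and the triangle inequality. We write $u\to v$ for the game in which $u$ visits $v$. A \emph{schedule} assigns the $n(n-1)$ games to $T=2n-2$ days so that
\begin{itemize}
\item every team plays exactly once a day;
\item no team has more than $k$ consecutive home games or more than $k$ consecutive away games;
\item $u\to v$ and $v\to u$ are never on consecutive days (\emph{no-repeat}).
\end{itemize}
Each team starts and ends at home and travels directly from one venue to the next. The \emph{cost} of a schedule is the total distance traveled, and $\OPT$ is the minimum cost.

\paragraph{Previous results.}
Thielen and Westphal \cite{TW11} proved that TTP-3 is NP-hard, and Chatterjee \cite{Cha} extended this to every fixed $k>3$. Zhao and Xiao \cite{ZXapx} proved APX-hardness for every fixed $k\ge3$. The unconstrained problem ($k=n-1$) is NP-hard \cite{Bha} and APX-hard \cite{BCC}.

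The case $k=2$ goes back to Campbell and Chen \cite{CC}. Thielen and Westphal \cite{TW12} gave a $(1+16/n)$-approximation for $n\equiv0\pmod4$, which Xiao and Kou \cite{XK} improved to $1+4/n$. Imahori \cite{Ima} and, independently, Zhao and Xiao obtained $1+O(1/n)$ for $n\equiv2\pmod4$. The best known ratios, due to Zhao and Xiao \cite{ZX}, are $1+3/n$ for $n\equiv0\pmod4$ and $1+5/n$ for $n\equiv2\pmod4$. In particular, TTP-2 has a PTAS.

No hardness result was known for TTP-2. Its complexity is noted as open in \cite{Ima,KT,ZX,ZXapx} and in the September 2026 survey of Van Bulck, Yang, Goossens and Trick \cite{survey}.

\paragraph{New result.}

\begin{theorem}\label{main}
There is a constant $c>0$ such that, given an instance of TTP-2 with $n$ teams and a positive integer $B$, it is NP-hard to distinguish
\[
\OPT\le B\qquad\text{from}\qquad \OPT>(1+c/n)B .
\]
This holds when all distances lie in $\{0,1,2,3,4,6\}$. It also holds when all distances between distinct teams are positive integers of size $O(n^2)$.
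\end{theorem}

\begin{corollary}
TTP-2 is strongly NP-hard. Unless $\mathrm P=\mathrm{NP}$, it has no polynomial-time $(1+c/n)$-approximation and hence no FPTAS. Thus the $O(1/n)$ error of \cite{ZX} cannot be improved to $o(1/n)$.
\end{corollary}

\paragraph{Idea of the proof.}
For $k\ge3$ it is already hard to find the best itinerary of one team. For $k=2$ that is a matching problem, so hardness has to come from the interaction between teams.

Consider two teams that are close to each other and far from the rest. Everyone else would like to visit both on one trip. We show that some waste is unavoidable, a local form of the fact that the matching lower bound cannot be attained \cite{TW12}. We then show that, with at most two exceptions, such a pair achieves minimum waste only if one other team visits it on days $2$ and $T-1$ exactly. Many pairs therefore compete for the few games at the two ends of the season. This competition encodes the problem of covering a digraph by even cycles (Sections~\ref{sec:even}--\ref{sec:sound}).

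For the converse we must build a full schedule with no further waste. We first schedule the games that affect the cost (Section~\ref{sec:partial}). We then embed this partial schedule in a complete one (Section~\ref{sec:complete}).

Padding with co-located dummy teams also appears in \cite{ZXapx}, and four-day blocks between couples of teams are used in \cite{XK,ZX}. Our embedding is in the spirit of the product-and-exchange embeddings of partial designs; see \cite{Lin}. Apart from Hall's theorem, the only external result used in the proof is the following.

\begin{theorem}[Feige \cite{Fei}]\label{feige}
Call a CNF formula \emph{3CNF-5} if every clause has three literals on distinct variables and every variable occurs in exactly five clauses. There is $\varepsilon>0$ such that it is NP-hard to distinguish satisfiable 3CNF-5 formulas from those in which every assignment falsifies at least an $\varepsilon$ fraction of the clauses.
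\end{theorem}

\paragraph{Terminology.}
From now on $k=2$. The \emph{pattern} of a team is its word over $\{H,A\}$ (home, away). A \emph{trip} is a maximal run of away games. It is \emph{single} or \emph{double} according to its length. A \emph{leg} is a move between two venues. We write $\sigma(u)$ for the number of single trips of $u$. Since $u$ has $n-1$ away games, $\sigma(u)$ is odd.

\section{Even factors}\label{sec:even}

An \emph{even factor} of a digraph $\Gamma=(V,E)$ is a set of arcs forming vertex-disjoint directed paths and directed cycles, where all the cycles have even length. It is \emph{perfect} if it has $|V|$ arcs, that is, if it covers $V$ by even cycles. Finding a largest even factor is known to be NP-hard; see \cite{Cun,Hor}. We need a gap version. The clause gadget below is modeled on the one in the textbook reduction to directed Hamiltonian cycle \cite{HU}.

\begin{lemma}\label{evenfactor}
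From a 3CNF-5 formula with $M$ clauses one can construct in polynomial time a loopless digraph $\Gamma=(V,E)$ with $|V|\le8M$ such that:
\begin{enumerate}
\item[(a)] if the formula is satisfiable, then $\Gamma$ has a perfect even factor;
\item[(b)] if $\Gamma$ has an even factor with at least $|V|-\kappa$ arcs, then some assignment falsifies at most $5\kappa$ clauses.
\end{enumerate}
\end{lemma}

\begin{proof}
For each clause take two directed triangles $c_1c_2c_3$ and $\bar c_3\bar c_2\bar c_1$, with indices modulo $3$. The $j$th literal of the clause \emph{owns} the arcs $c_jc_{j+1}$ and $\bar c_{j+1}\bar c_j$, in this order. For each variable $x$ add vertices $w_x,w'_x$ and the arc $w_xw'_x$. There are $6M+6M/5\le 8M$ vertices.

For $\lambda\in\{x,\neg x\}$, list the arcs owned by $\lambda$, clause by clause, as $t_1h_1,\dots,t_sh_s$. Add the \emph{route arcs} of $\lambda$,
\[
w'_xh_1,\quad t_1h_2,\quad\dots,\quad t_{s-1}h_s,\quad t_sw_x
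\]
(just $w'_xw_x$ if $s=0$). Let $F_\lambda$ consist of the route arcs of $\lambda$ and the arcs owned by $\neg\lambda$, and let $E_x=F_x\cup F_{\neg x}$.

View $E_x$ as a bipartite graph between its tails and its heads. It is a single cycle, formed by the two paths $w'_x,h_1,t_1,\dots,h_s,t_s,w_x$. Its only perfect matchings are $F_x$ and $F_{\neg x}$. The tail sets of the $E_x$ partition the vertices other than the $w_x$. The head sets partition the vertices other than the $w'_x$.

(a) Take all arcs $w_xw'_x$, and $F_\lambda$ for each true literal $\lambda$. Every vertex then has in-degree and out-degree one. Follow the cycle through $w_xw'_x$, and let $\lambda$ be the true literal of $x$. At a clause where $\lambda$ is the $j$th literal, let $j'$ be the position of the next true literal in cyclic order, possibly $j$ itself. The cycle traverses
\[
c_{j+1},\dots,c_{j'},\ \bar c_{j'},\dots,\bar c_{j+1},
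\]
an even number of vertices. It then goes to the next clause containing $\lambda$, or back to $w_x$. So the cycle is even. Every clause has a true literal, so these cycles cover $V$.

(b) Let $F$ be the even factor. At most $\kappa$ vertices have no outgoing arc in $F$. Hence, for all but at most $\kappa$ variables $x$, the set $F\cap E_x$ equals $F_x$ or $F_{\neg x}$. Set $x$ true in the first case and false in the second, and set the exceptional variables arbitrarily. A falsified clause with no exceptional variable would put the triangle $c_1c_2c_3$ in $F$. So at most $5\kappa$ clauses are falsified.
\end{proof}

\section{The instance}\label{sec:instance}

Let $\Gamma=(V,E)$ be a nonempty loopless digraph. For each $v\in V$ create three teams $v^0,v^1,v^2$, called \emph{hubs}, and six disjoint \emph{pairs} of further teams. The two members of a pair are called \emph{twins}. Each twin $a$ has a list $L(a)$ of hubs:
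\[
\begin{array}{l|ll}
\text{pair}&\text{list of first twin}&\text{list of second twin}\\\hline
R_v^j\quad(j\in\mathbb Z_3)&\{v^j\}&\{v^{j+1}\}\\
Q_v^1,\ Q_v^2&\{v^1\}&\{v^2\}\\
Q_v^0&\{v^0\}&\{w^0: vw\in E\}
\end{array}
\]
The word ``pair'' will always mean one of these $6|V|$ pairs. The hubs and twins form the \emph{core} $K$, of size $p=15|V|$. Put
\[
G=4p^2,\qquad b=(p+1)G,\qquad m=4b+2,\qquad n=gm,
\]
where $g$ is the least power of two with $g\ge12m^2$. Add $n-p$ \emph{dummy} teams. Note that $n=O(p^9)$.

For a set $S$ of teams, let $\delta_S(u,w)$ be $1$ if exactly one of $u,w$ is in $S$, and $0$ otherwise. Let $\chi(a,y)=\chi(y,a)=1$ if $a$ is a twin and $y\in L(a)$, and let $\chi=0$ elsewhere. Define
\begin{equation}\label{metric}
d=\sum_{u\in K}\delta_{\{u\}}+2\sum_{\text{pairs }P}\delta_P-\chi .
\end{equation}
The distances between distinct teams are therefore
\[
\begin{array}{l|ccl}
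&\text{dummy}&\text{hub}&\text{twin}\\\hline
\text{dummy}&0&1&3\\
\text{hub}&&2&3\text{ if the hub is listed, otherwise }4\\
\text{twin}&&&2\text{ within a pair, otherwise }6
\end{array}
\]
The side lengths of any triangle are one of $(0,0,0)$, $(0,1,1)$, $(0,3,3)$, $(1,1,2)$, $(2,2,2)$, $(1,3,\alpha)$, $(2,\alpha,\alpha')$, $(\alpha,\alpha',6)$, $(2,6,6)$, $(6,6,6)$, with $\alpha,\alpha'\in\{3,4\}$. So the triangle inequality holds.

Call a trip \emph{$S$-loose} if exactly one of the venues it visits is separated from the traveler's home by $\delta_S$. For a pair $P$, let $\loose(P)$ be the number of $P$-loose trips, and call the teams not in $P$ \emph{outsiders}. Thus a $P$-loose trip is a trip of an outsider visiting exactly one twin of $P$, or a trip of a twin of $P$ visiting exactly one outsider.

For $a\in P$ and $y\in L(a)$, an \emph{$(a,y)$-link} is any of the following: a double trip visiting $a$ and $y$, a single trip of $y$ to $a$, or a single trip of $a$ to $y$. Let $\link(P)$ be the total number of these links over all $a\in P$ and $y\in L(a)$. They are distinct $P$-loose trips, so $\link(P)\le\loose(P)$. Set
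\[
B=p(3n-2)+6|V|(8n-14)-2\sum_{a}|L(a)|,\qquad\text{so that}\quad 0<B<93|V|n .
\]

\begin{lemma}\label{cost}
The cost of any schedule is
\begin{equation}\label{costeq}
B+\sum_{u\in K}\bigl(\sigma(u)-1\bigr)+\sum_P\bigl(\loose(P)-2\bigr)+\sum_P\bigl(\loose(P)-\link(P)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
A trip visiting $0$, $1$ or $2$ venues across the cut defined by $S$ has $0$, $2$ or $2$ legs across that cut, respectively. So the cost under $\delta_S$ is $2|S|(n-|S|)$ plus the number of $S$-loose trips. For $S=\{u\}$ this is $3(n-1)+\sigma(u)$. For $S=P$ it is $4(n-2)+\loose(P)$.

For $y\in L(a)$, each of the games $a\to y$ and $y\to a$ gives one leg between $a$ and $y$, and a second one if it is a single trip. Any other leg between them belongs to a double trip visiting both. So the number of these legs is two plus the number of $(a,y)$-links. Substituting into \eqref{metric} gives \eqref{costeq}.
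\end{proof}

\section{Cheap schedules give large even factors}\label{sec:sound}

A \emph{courier} of a pair is an outsider that visits one twin on day $2$ and the other on day $T-1$.

\begin{lemma}\label{rigid}
In every schedule, $\loose(P)\ge2$ for every pair $P$. Among the pairs $P=\{a,a'\}$ with $\loose(P)=2$ and $\sigma(a)=\sigma(a')=1$, all but at most two have a courier.
\end{lemma}

\begin{proof}
Fix $P=\{a,a'\}$ and write ``loose'' for ``$P$-loose''. We first show the following.
\begin{quote}
$(*)$ Suppose $a\to a'$ is a single trip on day $t$, and $s\in\{t-1,t+1\}$ is a day of the season. Then on day $s$, either an outsider on a loose trip visits $a$, or $a'$ makes a loose single trip.
\end{quote}
On day $s$ team $a$ is at home, and by no-repeat its guest is an outsider. If that guest's trip is not loose, it visits $a'$ on a day adjacent to $s$. This day is not $t$, when $a'$ hosts $a$. So $a'$ is at home on both days $s-1$ and $s+1$, and must make a single trip on day $s$. Its host is not $a$, so this trip is loose. This proves $(*)$.

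Every team makes an even number of loose trips, because $|P|$ and $n-|P|$ are even. Suppose $\loose(P)\le2$. Then at most one team makes loose trips, so some twin, say $a$, makes none. Its visit to $a'$, say on day $t$, is therefore a single trip. By $(*)$ there is a loose trip. Hence $\loose(P)=2$, which proves the first assertion. Both loose trips are made by the same team $x\neq a$.

\emph{Case 1: $x$ is an outsider.} By $(*)$, $x$ visits $a$ on every day adjacent to $t$. It visits $a$ only once, so $t\in\{1,T\}$. The same argument applies with $a$ and $a'$ exchanged. So the two games within $P$ are on days $1$ and $T$, and $x$ is a courier.

\emph{Case 2: $x=a'$.} Assume $\sigma(a)=\sigma(a')=1$. By $(*)$, $a'$ makes a single trip on every day adjacent to $t$, so again $t\in\{1,T\}$. Reversing time if necessary, let $t=1$. The only single trips of $a$ and $a'$ are then on days $1$ and $2$, respectively. Every outsider visits the twins on consecutive days.

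We claim that $a'$ is away on day $T$. Suppose not. Its guest on day $T$ is an outsider, so $a$ is at home on day $T-1$. Then $a$ is also at home on day $T$, since it has no second single trip. Its guest on day $T$ is an outsider, so $a'$ is at home on day $T-1$. Thus both twins are at home on days $T-1$ and $T$.

Now suppose both are at home on days $s-1$ and $s$, where $s\ge6$. Both are away on day $s-2$. These trips are not single, so both are away on day $s-3$ and at home on day $s-4$. Their guests on day $s-4$ are outsiders, and each must visit the other twin on day $s-5$. So both are at home on days $s-5$ and $s-4$. Since $T\equiv2\pmod4$, induction puts both at home on days $1$ and $2$. This contradiction proves the claim.

So $a'$ starts at home, ends away, and has $n/2$ trips. It therefore has $n/2$ home runs containing $n-1$ games. Exactly one of these runs has length one, and it is day $1$. The pattern of $a'$ is thus $HA(HHAA)^{(n-2)/2}$, or the reverse of this word if we reversed time. Two teams with the same pattern could never meet. Hence Case~2 occurs for at most two pairs with $\sigma(a)=\sigma(a')=1$.
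\end{proof}

In particular, every summand in \eqref{costeq} is a nonnegative integer.

\begin{proposition}\label{sound}
If there is a schedule of cost $B+\Delta$, then $\Gamma$ has an even factor with at least $|V|-6(\Delta+2)$ arcs.
\end{proposition}

\begin{proof}
Call a pair \emph{good} if it has a courier and $\loose(P)=\link(P)=2$. Let $\beta$ be the number of pairs that are not good, and let $\gamma$ be the number of hubs $y$ with $\sigma(y)>1$. By Lemmas~\ref{cost} and~\ref{rigid},
\[
\beta+\gamma\le\Delta+2 .
\]

The two loose trips of a good pair are those of its courier, and both are links. If the courier visits twin $a$ on an $(a,y)$-link, we say that $a$ is \emph{attached} to the hub $y\in L(a)$. The attachment is \emph{early} if the visit to $a$ is on day $2$, and \emph{late} if it is on day $T-1$. Each good pair has one attachment of each kind.

An early attachment to $y$ arises in one of three ways: the courier visits $y$ on day $1$; the courier visits $y$ on day $3$; or the courier is $y$ and makes a single trip on day $2$. Each way accounts for at most one attachment. If any two of them occur, then $y$ makes a single trip on day $2$, because it cannot be at home on all of days $1,2,3$. The symmetric statement holds for late attachments and day $T-1$. Consequently:
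\begin{itemize}
\item every hub has at most $3$ early and at most $3$ late attachments;
\item a hub with $\sigma=1$ has at most one attachment of one of the two kinds. So it has at most $4$ attachments, and if it has exactly $4$, an odd number of them are early.
\end{itemize}
Let $\eta$ be the number of hubs with $\sigma=1$ and fewer than $4$ attachments. Counting attachments gives
\[
12|V|-2\beta\le4\cdot3|V|+2\gamma-\eta ,
\]
so $\eta\le2(\beta+\gamma)$.

Call $v\in V$ \emph{clean} if its six pairs are good and each of its three hubs has $\sigma=1$ and exactly $4$ attachments. At most $\beta+\gamma+\eta\le3(\Delta+2)$ vertices are not clean.

Let $v$ be clean. Its hubs have $12$ attachments, an odd number of which are early. Ten of them come from $R_v^0,R_v^1,R_v^2,Q_v^1,Q_v^2$, and exactly five of those are early. The eleventh is the first twin of $Q_v^0$. The twelfth is the second twin of $Q_u^0$ for some $u$ with $uv\in E$; write $u=\rho(v)$. By parity, these last two attachments are both early or both late. Color $v$ early or late accordingly.

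The map $\rho$ is injective, since a twin is attached to at most one hub. If $v$ and $\rho(v)$ are both clean, their colors differ, because $Q^0_{\rho(v)}$ has one attachment of each kind. So the arcs $\rho(v)v$ with both ends clean form disjoint paths and even cycles. Their number is at least $|V|$ minus twice the number of vertices that are not clean.
\end{proof}

\section{A partial schedule}\label{sec:partial}

This section and the next prove the converse.

\begin{proposition}\label{complete}
If $\Gamma$ has a perfect even factor, then there is a schedule of cost $B$.
\end{proposition}

Let $U$ consist of the core and $m-p$ dummies, and put $W=2m-2=8b+2$.

\begin{lemma}\label{partial}
Suppose $\Gamma$ has a perfect even factor. Then we can give every team of $U$ a pattern of length $W$, and assign days in $\{1,\dots,W\}$ to some of the games within $U$, called \emph{fixed}, so that the following hold.
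\begin{enumerate}
\item[(P1)] Every pattern has $m-1$ letters of each kind and no three equal consecutive letters. Every core team has exactly one single trip.
\item[(P2)] The fixed games agree with the patterns and obey no-repeat. No team has two fixed games on the same day.
\item[(P3)] All games within the core, and all games hosted by a twin, are fixed.
\item[(P4)] For each pair, the two games within it are single trips. One outsider visits its twins on two links, one within the first three days and one within the last three. Every other outsider in $U$ visits the twins on consecutive days $s,s+1$ with $s\ne4b$.
\item[(P5)] On days $4b-1,\dots,4b+2$, half of the core teams, including exactly one twin of each pair, have pattern $AHHA$. The other half have $HAAH$. Exactly half of the dummies of $U$ are at home on day $4b$, and exactly half on day $4b+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
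\textbf{Step 1: roles.}
Let $\pi(v)$ be the successor of $v$ in the perfect even factor. Call the hubs $v^0$ alternately \emph{early} and \emph{late} along each cycle. Call every $v^1$ early and every $v^2$ late. Exactly half of the hubs are early.

For each pair choose hubs $y,z$ and a team $x$, which will be its courier, as follows.
\[
\begin{array}{l|lll}
\text{pair}&y&z&x\\\hline
R_v^j&v^j&v^{j+1}&\text{a dummy of $U$ chosen for this pair only}\\
Q_v^j\ (j=1,2)&v^1&v^2&v^j\\
Q_v^0&\text{early one of }v^0,\pi(v)^0&\text{the late one}&v^0
\end{array}
\]
Name its twins the \emph{follower} $f$ and the \emph{leader} $\ell$, so that $y\in L(f)$ and $z\in L(\ell)$.

\medskip\noindent\textbf{Step 2: patterns of the core.}
Give the core teams distinct numbers $\tau(u)\in\{G,2G,\dots,pG\}$. A leader or early hub with number $\tau$ gets the pattern
\begin{align*}
\text{leader:}&\quad (HHAA)^{\tau-1}\,(HAAH)^{b-\tau+1}\cdot HA\cdot(AHHA)^b,\\
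\text{early hub:}&\quad HAHH\,(AAHH)^{\tau-2}\,AAHA\,(AHHA)^{b-\tau}\cdot AH\cdot(HAAH)^b .
\end{align*}
A follower gets the reverse of the leader word, and a late hub gets the reverse of the early hub word, each with its own $\tau$. So a follower begins $(AHHA)^b\cdot AH$ and a late hub begins $(HAAH)^b\cdot HA$.

These words satisfy the conditions on core teams in (P1) and (P5). The only single trip is on day $1$ for a follower, day $2$ for an early hub, day $W-1$ for a late hub, and day $W$ for a leader.

For $1\le j\le b$, \emph{block $j$} consists of days $4j-3,\dots,4j$. We call these days its \emph{positions} $1,\dots,4$. The last $4b$ days are treated by \emph{mirroring}: reverse time, exchange leaders with followers, and exchange early hubs with late hubs.

\medskip\noindent\textbf{Step 3: the ends of the season.}
For each pair fix $f\to\ell$ on day $1$, $x\to f$ on day $2$, $x\to\ell$ on day $W-1$, and $\ell\to f$ on day $W$. In addition:
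\begin{itemize}
\item if $x$ is a dummy, fix $x\to y$ on day $1$ and $x\to z$ on day $W$;
\item if $x=y$, an early hub, fix $x\to z$ on day $W-2$;
\item if $x=z$, a late hub, fix $x\to y$ on day $3$.
\end{itemize}
Early hubs have pattern $HAH\cdots AAH$ and late hubs have pattern $HAA\cdots HAH$, so these games agree with the core patterns. In each case the two trips of $x$ are an $(f,y)$-link and an $(\ell,z)$-link.

There are no clashes. Each hub hosts one dummy on day $1$ and one on day $W$. Each hub is the courier of exactly one $Q$-pair, and is the other member of $\{y,z\}$ for exactly one $Q$-pair.

We split the remaining home days of $\ell$ and $f$ into \emph{slots}. A slot consists of a home day of each twin, and these two days are consecutive. Writing $\ell_i$ for ``$\ell$ at position $i$'', the slots in block $j$ are
\[
\begin{array}{l|cc|l}
&\ell&f&\text{slots}\\\hline
j<\tau(\ell)&HHAA&AHHA&(\ell_1,f_2),\ (\ell_2,f_3)\\
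j\ge\tau(\ell)&HAAH&AHHA&(\ell_1,f_2),\ (f_3,\ell_4)
\end{array}
\]
except that $(\ell_1,f_2)$ in block $1$ has already been used. The slots in the last $4b$ days are defined by mirroring. One more slot consists of $\ell$ on day $4b+1$ and $f$ on day $4b+2$.

This gives $2(2b-1)+1=m-3$ slots, one for each outsider in $U$ other than the courier. At most one slot of the pair starts on any day, and none starts on day $4b$.

\medskip\noindent\textbf{Step 4: the other games within the core.}
In the first $4b$ days we carry out the following tasks, omitting those already done in Step~3.

\emph{(i) A leader or early hub $u$ visits a pair $\{\ell,f\}$ not containing it.}
\begin{itemize}
\item An early hub has $AAHH$ in every block $1<j<G$, and can use the slot $(\ell_1,f_2)$.
\item A leader with $\tau(u)<\tau(\ell)$ has $HAAH$ in every block $\tau(u)<j<\tau(\ell)$, and can use $(\ell_2,f_3)$.
\item A leader with $\tau(u)>\tau(\ell)$ has $HHAA$ in every block $\tau(\ell)<j<\tau(u)$, and can use $(f_3,\ell_4)$.
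\end{itemize}

\emph{(ii) A core team $u$ visits an early hub $y\neq u$.}
\begin{itemize}
\item In every block $1<j<G$, the hub $y$ has $AAHH$. A leader or late hub can visit at position $3$, and a follower at position $4$.
\item If $u$ is an early hub, then in every block strictly between $\tau(u)$ and $\tau(y)$, one of $u,y$ has $AAHH$ and the other has $AHHA$. So $u$ can visit at position $2$ or $4$.
\end{itemize}

There are at most $p^2$ tasks. Each can be done in any even-numbered block strictly between some two consecutive multiples of $G$, and there are $G/2-1\ge p^2$ such blocks. So we can greedily give each task its own even-numbered block.

Carry out the mirrored tasks in the same way in the last $4b$ days. These are the visits of followers and late hubs to pairs, and the visits of core teams to late hubs. Every game within the core is now fixed exactly once.

No-repeat holds. The first three days, the last three days, and the blocks used for tasks are pairwise non-adjacent intervals, and none of them contains both a game and its reverse.

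\medskip\noindent\textbf{Step 5: visits of dummies to pairs.}
Process the pairs one at a time. For each, match its unused slots to the dummies of $U$ other than its courier. We maintain the condition that the fixed trips of any one dummy start at least $10$ days apart.

The two sides of the matching problem have the same size $N\ge m-p-1\ge38p$. A dummy has at most $p$ trips fixed so far, and each forbids at most $19$ slots. At most $p$ fixed trips start on any one day, because every fixed game has a core host. So each slot is forbidden to at most $19p$ dummies. The bipartite graph of allowed choices thus has minimum degree at least $N/2$, and Hall's theorem gives a perfect matching.

No game hosted by a dummy is fixed, so no-repeat still holds. This completes the list of fixed games.

\medskip\noindent\textbf{Step 6: patterns of the dummies.}
Split the days into \emph{dominoes} $\{1,2\},\{3,4\},\dots,\{W-1,W\}$. Around each fixed trip of a dummy, on days $s,s+1$ (underlined), write the following word:
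\[
\begin{array}{ll}
H\underline{A}\ \underline{A}H&\text{if $s$ is even},\\
AH\ \underline{AA}\ HH\ AH&\text{if $s\le4b+1$ is odd (omit the first domino if $s=1$)},\\
HA\ HH\ \underline{AA}\ HA&\text{if $s>4b+1$ is odd (omit the last domino if $s=W-1$)}.
\end{array}
\]
Each word consists of whole dominoes within $[s-4,s+5]$, so the words of one dummy do not overlap. Fill every other domino with $HA$ or $AH$, arbitrarily.

The resulting pattern has equally many letters of each kind. Any three consecutive days contain a whole domino, and the letters next to a domino $AA$ or $HH$ differ from it. So (P1) holds.

At most $11p\le(m-p)/2$ dummies have a prescribed word meeting day $4b$ or $4b+1$, since this requires $|s-4b|\le5$. These two days lie in different dominoes, and $m-p$ is even because $|V|$ is even. So the free choices for the other dummies can be made to satisfy (P5).
\end{proof}

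\section{Completing the schedule}\label{sec:complete}

We now prove Proposition~\ref{complete}. Take the partial schedule of Lemma~\ref{partial}. Call the games within $U$ that are not fixed \emph{deferred}, and let $q<m^2$ be their number. We run $g$ copies of the partial schedule side by side, insert all games between different copies after day $4b$, and then use exchanges to place the deferred games.

\paragraph{Groups.}
Write $g=2^r$. Identify the $n$ teams with $U\times\mathbb F_2^r$ so that the core is $K\times\{0\}$. \emph{Group $i$} is $U\times\{i\}$. Thus every team outside group $0$ is a dummy. Group $i$ is \emph{positive} if the first coordinate $i_1$ is $0$, and \emph{negative} otherwise.

The season consists of three parts:
\begin{itemize}
\item the \emph{opening}, which is days $1,\dots,4b$ of the partial schedule;
\item $g-1$ \emph{rounds} of $2m$ days each;
\item the \emph{closing}, which is days $4b+1,\dots,W$ of the partial schedule.
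\end{itemize}
The total is $W+2m(g-1)=2n-2$ days. In the opening and closing, each positive group follows the patterns and fixed games of Lemma~\ref{partial}. Each negative group does the same with $H$ and $A$ exchanged and all games reversed.

\paragraph{Rounds.}
There is one round for each nonzero $\xi\in\mathbb F_2^r$. In it, group $i$ plays group $i+\xi$. For each round we will choose a linear functional $\varphi$ with $\varphi(\xi)=1$. Group $i$ is \emph{soft} in the round if $\varphi(i)=0$, and \emph{hard} otherwise. So a soft group always plays a hard group, and group $0$ is always soft.

In each round, each group labels its teams bijectively by $\{H,A\}\times\mathbb Z_{m/2}$. A label consists of a \emph{letter} and an \emph{index}. The two teams with the same index form a \emph{couple}. The round consists of four-day periods $t\in\mathbb Z_{m/2}$. In period $t$, the soft couple $\{s_H,s_A\}$ of index $\alpha$ plays the hard couple $\{h_H,h_A\}$ of index $\alpha+t$ as follows, where subscripts denote letters:
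\[
\begin{array}{cccc}
\text{day }1&\text{day }2&\text{day }3&\text{day }4\\\hline
h_A\to s_H&h_A\to s_A&h_H\to s_A&h_H\to s_H\\
s_A\to h_H&s_H\to h_H&s_H\to h_A&s_A\to h_A
\end{array}
\]
The patterns of $s_H,s_A,h_H,h_A$ are $HAAH$, $AHHA$, $HHAA$, $AAHH$, respectively. The following facts can be read from the table.
\begin{enumerate}
\item[(R1)] Every game between the two groups is played once, two days apart from its reverse. No team has three equal consecutive letters within the round.
\item[(R2)] Every team of the hard group visits the two members of each soft couple on consecutive days.
\item[(R3)] Half of each group is at home on every day. By choosing the letters, we can prescribe this half arbitrarily on the first day of the round, or alternatively on the last day. The patterns of a soft group begin and end with runs of length one.
\item[(R4)] Suppose a soft group $i$ and its opponent $j$ use the same labeling of $U$, and $u,w\in U$ have different letters. Then $(u,i)\to(u,j)$ and $(w,j)\to(w,i)$ are played on the same day, namely day $2$ or day $4$ of period $0$.
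\end{enumerate}

\paragraph{Order of the rounds.}
Let $\varphi_1(i)=i_1$, $\varphi_2(i)=i_2$ and $\varphi_3(i)=i_1+i_2$. A \emph{buffer} is a sequence of six rounds with functionals $\varphi_1,\varphi_1,\varphi_2,\varphi_2,\varphi_3,\varphi_3$. At least one of the three functionals vanishes at any given $i$. So every group is soft in two consecutive rounds of each buffer.

Give each deferred game its own \emph{exchange round}, with functional $\varphi_1$. In an exchange round the soft groups are exactly the positive ones. Order the rounds as
\[
\text{buffer, exchange round, buffer, }\dots\text{, exchange round, buffer, all remaining rounds.}
\]
Each of $\varphi_1,\varphi_2,\varphi_3$ is needed for at most $3q+2\le g/4$ rounds. We use vectors $\xi$ with $(\xi_1,\xi_2)=(1,0)$, $(1,1)$ and $(0,1)$ for them, respectively; there are $g/4$ vectors of each kind. Each remaining round uses any functional with $\varphi(\xi)=1$.

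\paragraph{Labelings.}
Call a labeling of $U$ \emph{standard} if each core team's letter is its letter on day $4b$ of the partial schedule, and each pair is a couple. By (P5), standard labelings exist, and we may choose freely which half of the dummies of $U$ receives the letter $H$.

By (P3), a deferred game $u\to w$ involves a dummy of $U$. So there is a standard labeling in which $u$ and $w$ have different letters. All groups use this labeling in the exchange round of $u\to w$.

We choose the other labelings so that no run of length three appears at a \emph{junction}, meaning the start or end of a round. Say that a team \emph{switches} at a junction if its letters on the two adjacent days differ. No such run appears if the team switches. By (R3), none appears if the junction lies between two rounds in which its group is soft.

\emph{A group $i\neq0$.} Its patterns are already prescribed in the opening, the exchange rounds and the closing. Between any two consecutive prescribed parts there is a buffer, and hence a junction between two soft rounds. Choose labelings forward from the earlier part up to this junction, and backward from the later part down to it, so that all teams of the group switch at all the other junctions. This is possible by (R3), and because by (P5) half of the group is at home on the last day of the opening and on the first day of the closing.

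\emph{Group $0$.} Use standard labelings in all rounds. The group is always soft, so junctions between rounds cause no problem. The first and last rounds are distinct and are not exchange rounds. Label them so that the dummies of the group switch after the opening and before the closing, which (P5) allows. By (P5), the pattern of a core team across the rounds is
\[
\cdots AH\mid HAAH\cdots HAAH\mid HA\cdots\qquad\text{or}\qquad\cdots HA\mid AHHA\cdots AHHA\mid AH\cdots .
\]
All new runs have length exactly two.

Every team now has a pattern for the whole season with no three equal consecutive letters. Every core team has exactly one single trip.

\paragraph{Exchanges.}
Call a day of the partial schedule \emph{free} for $u\in U$ if $u$ has no fixed game on it. By (P1) and (P2), the number of free away days of $u$ equals the number of deferred games with guest $u$. Likewise, the number of its free home days equals the number of deferred games with host $u$. Fix bijections between these sets. Each deferred game $e=(u\to w)$ then receives a free away day $s_e$ of $u$ and a free home day $s'_e$ of $w$. These two days need not be equal.

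For each deferred game $e=(u\to w)$ and each positive group $i$, let $j$ be the negative group that $i$ meets in the exchange round of $e$. By (R4), the games
\[
(u,i)\to(u,j)\qquad\text{and}\qquad(w,j)\to(w,i)
\]
are on the same day. On that day, replace them by
\[
(u,i)\to(w,i)\qquad\text{and}\qquad(w,j)\to(u,j).
\]
Play the first removed game on day $s_e$ and the second on day $s'_e$, in the opening or closing.

All these games agree with the patterns, because groups $i$ and $j$ have complementary patterns in the opening and closing. As $i$ ranges over the positive groups, $j$ ranges over the negative groups. So every free day of every team is filled exactly once. Each positive group gains every deferred game once, and each negative group gains the reverse of every deferred game once. Hence every team plays once a day, and every game is played exactly once.

It remains to check no-repeat. Two teams in different groups either meet two days apart in a round, or meet once in an exchange round and once in the opening or closing. In the second case a buffer separates the games. For two teams in the same group, either both games are copies of fixed games and (P2) applies, or at least one is played in its own exchange round and a buffer separates it from the other. So we have a valid schedule.

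\paragraph{Cost.}
We have $\sigma(u)=1$ for every core team. Let $P$ be a pair. By (P4), the single trip of each twin is its visit to the other twin, so the twins make no $P$-loose trip. By (P3), no exchange affects a game hosted by a twin of the core. So by (R2), every team outside group $0$ visits $P$ on one trip. By (P4), the same holds for every outsider in group $0$ except the courier, whose two trips are links.

Thus $\loose(P)=\link(P)=2$ for every pair, and the cost is $B$ by Lemma~\ref{cost}. This proves Proposition~\ref{complete}. \qed

\section{Proof of Theorem~\ref{main}}

Take a 3CNF-5 formula with $M$ clauses, as in Theorem~\ref{feige}. By taking disjoint copies we may assume $\varepsilon M\ge180$. Construct $\Gamma$ by Lemma~\ref{evenfactor}, and then the instance and the bound $B$ of Section~\ref{sec:instance}. This takes polynomial time, and
\[
B+1\le93|V|n\le744Mn .
\]

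If the formula is satisfiable, then $\OPT\le B$ by Lemma~\ref{evenfactor}(a) and Proposition~\ref{complete}.

Suppose instead that every assignment falsifies at least $\varepsilon M$ clauses, and write $\OPT=B+\Delta$. Proposition~\ref{sound} and Lemma~\ref{evenfactor}(b) give $30(\Delta+2)\ge\varepsilon M$. With $c=\varepsilon/45000$,
\[
\Delta-1\ \ge\ \frac{\varepsilon M}{30}-3\ \ge\ \frac{\varepsilon M}{60}\ >\ \frac cn\,(B+1).
\]
So $\OPT>(1+c/n)(B+1)$. This proves the theorem for distances in $\{0,1,2,3,4,6\}$.

For positive distances, put $d'(u,w)=2n^2d(u,w)+1$ for $u\ne w$, and $B'=2n^2(B+1)$. Then $d'$ is a metric. A schedule has fewer than $2n^2$ legs, so the optimum under $d'$ is at most $B'$ in the satisfiable case. In the other case it is at least $2n^2\OPT>(1+c/n)B'$. \qed

\paragraph{Remarks.}
Strong NP-hardness alone does not need the PCP theorem. Deciding whether a digraph has a perfect even factor is NP-hard, by the construction of Lemma~\ref{evenfactor} applied to ordinary 3SAT. Apply Section~\ref{sec:instance} to $13$ disjoint copies of the digraph. By Propositions~\ref{sound} and~\ref{complete}, $\OPT\le B$ holds exactly when the digraph has a perfect even factor.

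Our instances have $n\equiv0\pmod4$, and Lemma~\ref{rigid} uses the no-repeat rule, which is part of the standard definition of the problem. We have not tried to optimize $c$. The best possible constant in the ratio $1+\Theta(1/n)$ remains open.

\end{document}
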